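\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[An ergodic theorem for finite prediction errors]
{An ergodic theorem for finite prediction errors, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Szeg\H{o}--Kolmogorov formula holds along almost every
sample path: for every ergodic stationary process with finite variance,
the average squared error of the finite-past linear predictors converges
almost surely to the innovation variance.
The main step is an ergodic theorem for the Gaussian likelihood of
non-Gaussian processes and random fields. It contains the theorem of
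M\'at\'e, Nevai and Totik, and Szeg\H{o}'s condition is exactly the
hypothesis it needs. We apply it to the strong consistency of Gaussian
estimation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%      Section 1.    %%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:1}

Let $\{X_n:n\in\mathbf Z\}$ be a real, strictly stationary sequence with
$E[X_0^2]<\infty$, whose spectral measure $\mu$ has infinite support.
We call it a {\it stationary process}. Thus
$\gamma_n:=E[X_nX_0]=\int z^nd\mu$; no centering is needed. We write
$d\mu=w\,dm+d\mu_s$, where $m$ is normalized Lebesgue measure on the unit
circle $\mathbf T$ and $\mu_s$ is singular. Let $P_I$ be the orthogonal
projection in $L^2$ onto the closed linear span of $\{X_k:k\in I\}$.
The errors of prediction from a finite and from the infinite past are
\[
e_n:=X_n-P_{[0,n-1]}X_n\quad(e_0:=X_0),\qquad
\epsilon_n:=X_n-P_{(-\infty,n-1]}X_n .
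\]
Their variances are governed by the {\it partial autocorrelation
function\/} (PACF) $\{\alpha_n\}$, that is, by the Verblunsky coefficients
of $\mu$. The Szeg\H{o}--Kolmogorov formula states that
\begin{equation}
\sigma_n^2:=E[e_n^2]=\gamma_0\prod_{k=1}^n(1-\alpha_k^2)\ \downarrow\
\sigma^2:=E[\epsilon_0^2]=\exp\int\log w\,dm
\label{eq:1.1}
\end{equation}
(see \cite[Chapter 5]{BD}, \cite[Chapter 2]{Si}). In particular,
Szeg\H{o}'s condition $\log w\in L^1$ is equivalent to
$\sum\alpha_n^2<\infty$.

Inoue \cite{I} argued that the PACF and the finite prediction error are
the right measures of how much the remote past matters, and proved
$\alpha_n\sim d/n$ for broad classes of long-memory processes. Like
(\ref{eq:1.1}), these results describe averages over all sample paths.
A forecaster, however, sees one path. The basic question is then whether,
for an ergodic process,
\begin{equation*}
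\frac1n\sum_{k=0}^{n-1}e_k^2\to\sigma^2\qquad\mbox{a.s.}
\tag{SK}
\end{equation*}
A closely related question is whether the quadratic form in the Gaussian
likelihood satisfies
\begin{equation*}
Q_n:=\sum_{k,l=0}^{n-1}(\Gamma_n^{-1})_{kl}X_kX_l
=\sum_{k=0}^{n-1}\frac{e_k^2}{\sigma_k^2}\sim n\qquad\mbox{a.s.},
\tag{GL}
\end{equation*}
where $\Gamma_n:=(\gamma_{k-l})_{0\le k,l<n}$.

Several cases are known. For white noise, both statements are Birkhoff's
theorem. For Gaussian processes they follow from the strong law of large
numbers. If $\sum\alpha_n^2\log n<\infty$, as for the processes of
\cite{I}, then $\sum_k E[(e_k-\epsilon_k)^2]/k<\infty$, and Kronecker's
lemma allows one to replace $e_k$ by $\epsilon_k$. In statistics, (GL)
goes back to Hannan \cite{H}, who worked under regularity conditions
on $w$.

The difficulty of the general case is already visible for the pure tone
$X_k=\zeta z^k$, where $z$ has law $\mu$ and $\zeta$ is an independent
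uniform phase. Here $Q_n=\sum_{k<n}|\varphi_k(z)|^2$, with $\varphi_k$ the
orthonormal polynomials of $\mu$. This process is not ergodic, and the
counterpart of (GL) is $Q_n/n\to1/w(z)$ almost everywhere. That this holds
under Szeg\H{o}'s condition is the theorem of M\'at\'e, Nevai and Totik
\cite{MNT}; see Gubkin \cite{G} and Bessonov and Nicolau \cite{BN} for
later developments. These proofs use function theory near a single point
of the circle, whereas a general sample path carries all frequencies at
once.

The usual methods of ergodic theory do not apply either. Breiman's
argument \cite{Br} needs the predictors $P_{[-n,-1]}X_0$ to converge almost
surely, and a recent example of Denisov \cite{De} shows that they need not.
The Shannon--McMillan--Breiman theorem of Barron \cite{Ba} and Orey
\cite{O} requires a Markov reference measure, and cannot be extended to
arbitrary stationary ones (Kieffer \cite{K}). Extensions based on
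subadditivity, such as that of Raqu\'epas \cite{R}, assume a decoupling
inequality, which Szeg\H{o}'s condition does not supply.

In this paper we prove (SK) for {\it every\/} ergodic stationary process,
together with a maximal inequality whose constant is absolute. We prove
(GL) under Szeg\H{o}'s condition alone, and show that no weaker condition
on $w$ is sufficient. The result on (GL) holds for vector-valued random
fields and for misspecified models.

The proof rests on a matrix inequality. The block-diagonal parts of a
covariance matrix, taken along coarser and coarser partitions, form a
matrix martingale. We enclose their inverses between an increasing and a
decreasing sequence of block-diagonal matrices, and bound the gap by a
ratio of determinants. In one dimension this ratio is a weighted tail of
the series $\sum\alpha_n^2$. It follows that the quadratic form is almost
additive at all large scales simultaneously.

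The main results are stated in \S\ref{sec:2}. The matrix inequality is in
\S\ref{sec:3}, and \S\S\ref{sec:4}--\ref{sec:5} contain the proofs.
In \S\ref{sec:6} we treat Gaussian estimation. In \S\ref{sec:7} we show
that $e_k$ need not approach $\epsilon_k$ even in Ces\`aro mean, so that
(SK) cannot be obtained by comparing the two predictors. This also confirms
a conjecture made in \cite{BN}.

%%%%%%%%%%%%%%%%%%%%      Section 2.    %%%%%%%%%%%%%%%%%%
\section{Main Results}\label{sec:2}

Let $\{T^k:k\in\mathbf Z^\nu\}$ be a measure-preserving action on
$(\Omega,\mathcal F,P)$, with invariant $\sigma$-field $\mathcal I$.
A {\it stationary field\/} is a family $X_k=X_0\circ T^k$, where $X_0$ is
square integrable with values in $\mathbf C^q$. Its spectral measure is the
positive $q\times q$ matrix measure $\lambda$ on $\mathbf T^\nu$ given by
$E[X_kX_l^*]=\int z^{k-l}d\lambda$. Let $m$ be normalized Haar measure and
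let $f$ be the density of the absolutely continuous part of $\lambda$.
For $A\in\mathcal I$, we write $f_A$ for the corresponding density of the
field $1_AX$. Stationary processes are realized in this way with $\nu=q=1$.

Let $d\mu=w\,dm+d\mu_s$ be a finite positive $q\times q$ matrix measure,
which plays the role of the model. For finite $F\subset\mathbf Z^\nu$ and
$x=(x_k)$, put
\[
\Gamma_F(\mu):=\Big(\int z^{k-l}d\mu\Big)_{k,l\in F},\qquad
Q_F(x):=x_F^*\,\Gamma_F(\mu)^{-1}x_F,
\]
where $x_F$ is the restriction of $x$ to $F$ and $Q_\emptyset:=0$. We
abbreviate $\Gamma_F(\mu)$ to $\Gamma_F$ and $Q_F(X)$ to $Q_F$. Let
$\partial_\rho F$ be the set of lattice points within $\ell^\infty$-distance
$\rho$ of both $F$ and its complement. We use two conditions, the second
on a sequence $\{F_n\}$ of finite sets.

\medskip
\noindent(S)\quad $\int\log\det w\,dm>-\infty$.

\medskip
\noindent(R)\quad There are $c>0$ and $r_n\to\infty$ such that
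$F_n\subset[-r_n,r_n]^\nu$, $|F_n|\ge cr_n^\nu$, and
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}
|\partial_{\delta r_n}F_n|/|F_n|=0 .
\]

Under (S), every $\Gamma_F$ is invertible. Condition (R) holds for the
cubes $[0,n)^\nu$, and for the lattice points in the dilates of any bounded
Jordan measurable set of positive volume.

Our first result is the ergodic theorem for the Gaussian likelihood.

\begin{thm}\label{thm:2.1}
Assume {\rm(S)} and {\rm(R)}. Let $X$ be a stationary field whose spectral
measure satisfies $\lambda\le M\mu$ for some constant $M$. Then
\[
Q_{F_n}/|F_n|\to Z\qquad\mbox{a.s.\ and in }L^1,
\]
where $Z$ is the invariant random variable determined by
\begin{equation}
E[Z1_A]=\int\tr(w^{-1}f_A)\,dm\qquad(A\in\mathcal I).
\label{eq:2.1}
\end{equation}
In particular, if $X$ is ergodic, then $Z=\int\tr(w^{-1}f)\,dm$, which
equals $q$ when $\lambda=\mu$.
\end{thm}

The diagonal of the Christoffel--Darboux kernel is the $q\times q$ matrix
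\[
K_F(z):=\sum_{k,l\in F}z^{l-k}(\Gamma_F^{-1})_{kl}\qquad(z\in\mathbf T^\nu).
\]
Applied to pure tones, Theorem \ref{thm:2.1} gives the next corollary. For
$\nu=q=1$ and $F_n=[0,n)$, this is the theorem of \cite{MNT}.

\begin{cor}\label{cor:2.2}
Under {\rm(S)} and {\rm(R)}, $K_{F_n}(z)/|F_n|\to w(z)^{-1}$ for
$m$-a.e.\ $z$.
\end{cor}

We return to the setting of \S\ref{sec:1}. The following pathwise form of
(\ref{eq:1.1}) makes no assumption on the dependence structure, and covers
deterministic processes as well.

\begin{thm}\label{thm:2.3}
For every stationary process and every $l\ge0$,
\begin{equation}
\frac1n\sum_{k=0}^{n-1}e_{k+l}e_k\to E[\epsilon_l\epsilon_0\mid\mathcal I]
\qquad\mbox{a.s.\ and in }L^1.
\label{eq:2.2}
\end{equation}
In the ergodic case the limit is $\sigma^2$ for $l=0$ and $0$ for $l\ge1$;
thus {\rm(SK)} holds. Moreover, with an absolute constant $C$,
\begin{equation}
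P\Big(\sup_{n\ge1}\frac1n\sum_{k=0}^{n-1}e_k^2>t\Big)\le\frac{C\gamma_0}{t}
\qquad(t>0).
\label{eq:2.3}
\end{equation}
\end{thm}

For (GL), in contrast, Szeg\H{o}'s condition is needed.

\begin{thm}\label{thm:2.4}
Let $w\ge0$ be even and integrable on $\mathbf T$. Consider the ergodic
stationary processes whose spectral measure has absolutely continuous part
$w\,dm$. The following are equivalent:
\begin{enumerate}
\item $\log w\in L^1$;
\item {\rm(GL)} holds for all of these processes;
\item $\sup_nQ_n/n<\infty$ a.s.\ for all of these processes.
\end{enumerate}
In addition, every stationary process satisfies, with an absolute
constant $C$,
\begin{equation}
P\Big(\sup_{n\ge1}\frac{Q_n}{n}>t\Big)\le
\frac Ct\Big(1+\sum_{k=1}^\infty\log\frac1{1-\alpha_k^2}\Big)\qquad(t>0).
\label{eq:2.4}
\end{equation}
\end{thm}

\noindent{\it Remarks.}\quad
1.\ Theorem \ref{thm:2.3} extends to prediction $l$ steps ahead. Let the
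process be ergodic with $\sigma>0$, and let $c_j$ be the MA coefficients in
its Wold decomposition. Then
\[
X_{k+l-1}-P_{[0,k-1]}X_{k+l-1}=\sum_{j<l}\theta_{kj}e_{k+j},\qquad
\lim_{k\to\infty}\theta_{kj}=c_{l-1-j}/c_0 .
\]
By (\ref{eq:2.2}), the average of the squares of these errors tends to
$c_0^2+\dots+c_{l-1}^2$ a.s.

\noindent2.\ Let an ergodic process have joint densities $p_n$, finite
differential entropy rate $h$, and spectral measure $\lambda\le M\mu$,
where $\mu$ is even and satisfies (S). Let $q_n$ be the centered Gaussian
density with covariance $\Gamma_{[0,n)}(\mu)$. Theorem \ref{thm:2.1},
(\ref{eq:1.1}) and Barron's theorem $n^{-1}\log p_n\to-h$ \cite{Ba} give
\[
\frac1n\log\frac{p_n}{q_n}(X_0,\dots,X_{n-1})\to
-h+\frac12\int\Big(\log2\pi w+\frac fw\Big)dm\qquad\mbox{a.s.}
\]
This is a Shannon--McMillan--Breiman theorem for a reference measure that
need not be Markov and may have long memory.

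\noindent3.\ We do not know whether (R) can be replaced in
Theorem \ref{thm:2.1} by the assumption that $\{F_n\}$ is a tempered
F{\o}lner sequence.

%%%%%%%%%%%%%%%%%%%%      Section 3.    %%%%%%%%%%%%%%%%%%
\section{Quadratic forms on nested partitions}\label{sec:3}

Stationarity plays no role in this section. Let $V$ be a finite set, let
$\Gamma$ be a positive definite matrix acting on $(\mathbf C^q)^V$, and put
$N:=q|V|$. Let $\mathcal P_0,\dots,\mathcal P_p$ be partitions of $V$, each
of which refines the next. A matrix is {\it $j$-diagonal\/} if its $(k,l)$
entry vanishes whenever $k$ and $l$ lie in different blocks of
$\mathcal P_j$. Let $B_j$ be the $j$-diagonal matrix that agrees with
$\Gamma$ on the blocks of $\mathcal P_j$. We put
\[
\kappa:=\frac1N\log\frac{\det B_0}{\det\Gamma},\qquad
\Psi(\kappa):=3\sqrt\kappa+\kappa .
\]
By Fischer's determinant inequality, $\kappa\ge0$.

\begin{lem}\label{lem:3.1}
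There are positive definite $j$-diagonal matrices $A_j^+$ and $A_j^-$,
$0\le j\le p$, such that $A_0^\pm=B_0^{-1}$,
\begin{equation}
A_j^-\le A_{j-1}^-,\qquad A_{j-1}^+\le A_j^+,\qquad
A_j^-\le B_j^{-1}\le A_j^+\qquad(1\le j\le p),
\label{eq:3.1}
\end{equation}
and $\tr\Gamma(A_p^+-A_p^-)\le N\Psi(\kappa)$.
\end{lem}

\begin{proof}
Let $\phi_+(s):=\max(s,1)$ and $\phi_-(s):=\min(s,1)$, and define
recursively
\[
S_j^\pm:=B_j^{1/2}A_{j-1}^\pm B_j^{1/2},\qquad
A_j^\pm:=B_j^{-1/2}\phi_\pm(S_j^\pm)B_j^{-1/2}.
\]
These matrices are positive definite and $j$-diagonal, and (\ref{eq:3.1})
holds.

Consider $L(A):=\tr\Gamma A-\log\det A$ and $\psi(s):=s-\log s$. If $A$ is
$j$-diagonal, then $\tr\Gamma A=\tr B_jA$, whence
\[
L(A)=\tr\psi(B_j^{1/2}AB_j^{1/2})+\log\det B_j .
\]
This applies to both $A_{j-1}^\pm$ and $A_j^\pm$. Since $\psi$ is smallest
at $1$, we have $\psi\circ\phi_\pm\le\psi$. Therefore
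$L(A_j^\pm)\le L(A_{j-1}^\pm)$, and so
\[
L(A_p^\pm)\le L(B_0^{-1})=N+\log\det B_0 .
\]
On the other hand, with $t_\pm:=N^{-1}\tr\Gamma A_p^\pm$, the convexity of
$\psi$ gives
\[
L(A_p^\pm)=\tr\psi(\Gamma^{1/2}A_p^\pm\Gamma^{1/2})+\log\det\Gamma
\ge N\psi(t_\pm)+\log\det\Gamma .
\]
Hence $t_\pm-1-\log t_\pm\le\kappa$. This forces
$1-\sqrt{2\kappa}\le t_\pm\le1+\sqrt{2\kappa}+\kappa$, by the inequalities
$t-1-\log t\ge(1-t)^2/2$ for $t\le1$ and $\log(1+s+s^2/2)\le s$ for
$s\ge0$. Thus $t_+-t_-\le\Psi(\kappa)$.
\end{proof}

When all the matrices commute, $A_j^\pm$ are the running maximum and
minimum of $B_j^{-1}$. The lemma is then a relative of the logarithmic
maximal inequalities behind the Shannon--McMillan--Breiman theorem
(cf.\ \cite{Ba}). Replacing a stopping time by successive spectral cuts is
an idea of Cuculescu \cite{C}.

For $F\subset V$, let $\Gamma_F$ be the principal submatrix of $\Gamma$ on
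$F$, and let $Q_F:=X_F^*\Gamma_F^{-1}X_F$.

\begin{prop}\label{prop:3.2}
Let $X$ be a random vector with $E[XX^*]\le M\Gamma$. There are random
variables $g(k)\ge0$, $k\in V$, such that
$\sum_{k\in V}E[g(k)]\le MN\Psi(\kappa)$ and
\begin{equation}
\Big|Q_C-\sum_{D\in\mathcal P_0,\ D\subset C}Q_D\Big|\le\sum_{k\in C}g(k)
\label{eq:3.2}
\end{equation}
for every block $C$ of every partition $\mathcal P_j$.
\end{prop}

\begin{proof}
The matrix $\Delta_i:=(A_i^+-A_{i-1}^+)+(A_{i-1}^--A_i^-)$ is nonnegative
and $i$-diagonal, and $A_j^+-A_j^-=\Delta_1+\dots+\Delta_j$. Regard $X_C$ as
a vector that vanishes off $C$. With $C(i,k)$ the block of $\mathcal P_i$
containing $k$, put
\[
g(k):=\sum_{i=1}^p\frac{X_{C(i,k)}^*\Delta_iX_{C(i,k)}}{|C(i,k)|}.
\]
Let $C\in\mathcal P_j$. The two terms on the left of (\ref{eq:3.2}) are
$X_C^*B_j^{-1}X_C$ and $X_C^*B_0^{-1}X_C$. Both lie between
$X_C^*A_j^-X_C$ and $X_C^*A_j^+X_C$. Their difference is therefore at most
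$\sum_{i\le j}X_C^*\Delta_iX_C\le\sum_{k\in C}g(k)$ in absolute value.
Finally, $\sum_{k\in V}g(k)=X^*(A_p^+-A_p^-)X$, whose expectation is at most
$M\tr\Gamma(A_p^+-A_p^-)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%      Section 4.    %%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:2.1}}\label{sec:4}

Throughout this section we assume (S), (R) and $\lambda\le M\mu$. For
$u\in(\mathbf C^q)^F$, let $\hat u(z):=\sum_{l\in F}z^{-l}u_l$. Then
$u^*\Gamma_Fu=\int\hat u^*d\mu\,\hat u$, so that
\begin{equation}
Q_F(x)=\max_{u\in(\mathbf C^q)^F}
\Big\{2\re u^*x_F-\int\hat u^*d\mu\,\hat u\Big\}.
\label{eq:4.1}
\end{equation}
In particular, $Q_F$ increases with $F$. Note also that
$Q_F\circ T^y=Q_{y+F}$. We begin with two standard estimates.

\begin{lem}\label{lem:4.1}
For finite sets $F$ and $F'$,
\[
E|Q_F-Q_{F'}|\le Mq|F\triangle F'|,\qquad
\log\det\Gamma_F\ge|F|\int\log\det w\,dm .
\]
\end{lem}

\begin{proof}
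For the first inequality we may pass through $F\cup F'$, and so assume
$F\subset F'$. By (\ref{eq:4.1}), the matrix
$R:=\Gamma_{F'}^{-1}-(\Gamma_F^{-1}\oplus0)$ is nonnegative. Hence
$E[Q_{F'}-Q_F]\le M\tr\Gamma_{F'}R=Mq|F'\setminus F|$.

For the second, we may assume $\mu_s=0$. If $u$ is a unit eigenvector of
$\Gamma_F$, Jensen's inequality shows that the logarithm of its eigenvalue
is at least $\int\hat u^*(\log w)\hat u\,dm$. We sum over an orthonormal
eigenbasis and use $\sum_u\hat u(z)\hat u(z)^*=|F|I$.
\end{proof}

\begin{lem}\label{lem:4.2}
We have $|F_n|^{-1}w^{1/2}K_{F_n}w^{1/2}\to I$ in $L^1(m)$. For every
positive matrix measure $\lambda\le M\mu$, with absolutely continuous part
$f\,dm$,
\begin{equation}
|F_n|^{-1}\tr\Gamma_{F_n}(\mu)^{-1}\Gamma_{F_n}(\lambda)\to
\int\tr(w^{-1}f)\,dm .
\label{eq:4.2}
\end{equation}
\end{lem}

\begin{proof}
Let $\mu_n$ be the convolution of $\mu$ with the kernel
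$|F_n|^{-1}|\sum_{l\in F_n}z^l|^2$. By (R), the Fourier coefficients of
these nonnegative kernels tend to $1$, so the kernels form an approximate
identity. Hence $\mu_n\to w$ in $m$-measure. (For the singular part, split
off a compact null set carrying almost all of its mass.)

Taking $x_l=z^lv$ and $u_l=z^lb$ in (\ref{eq:4.1}), and maximizing over
$b\in\mathbf C^q$, we get $K_{F_n}\ge|F_n|\mu_n^{-1}$. Put
$H_n:=|F_n|^{-1}w^{1/2}K_{F_n}w^{1/2}-I$. The negative part of $H_n$ is
bounded by $I$ and tends to $0$ in measure, hence in $L^1$. Now
\begin{equation}
\tr\Gamma_F(\mu)^{-1}\Gamma_F(\lambda)=\int\tr(K_F\,d\lambda),
\label{eq:4.3}
\end{equation}
and the case $\lambda=\mu$ of this identity reads
\[
\int\tr H_n\,dm+|F_n|^{-1}\int\tr(K_{F_n}d\mu_s)=0 .
\]
So $H_n\to0$ in $L^1$, and the second term tends to $0$ as well. Since
$f\le Mw$ and the singular part of $\lambda$ is at most $M\mu_s$,
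(\ref{eq:4.2}) follows from (\ref{eq:4.3}).
\end{proof}

Let $C_j:=[0,2^j)^\nu\cap\mathbf Z^\nu$. The sets $k+C_j$ with
$k\in2^j\mathbf Z^\nu$ are the {\it dyadic cubes of level\/} $j$. We put
\[
h_j:=\frac{\log\det\Gamma_{C_j}}{q|C_j|},\qquad Y_j:=\frac{Q_{C_j}}{|C_j|}.
\]
By Fischer's inequality and Lemma \ref{lem:4.1}, $h_j$ decreases to a
finite limit $h_\infty$. If $V=C_J$ and $\mathcal P_0$ consists of the cubes
of level $a$, then the number $\kappa$ of \S\ref{sec:3} is
$h_a-h_J\le h_a-h_\infty$.

\begin{prop}\label{prop:4.3}
The sequence $Y_j$ converges in $L^1$ to an invariant random variable $Z$
satisfying {\rm(\ref{eq:2.1})}.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:3.2} with $\mathcal P_1=\{C_J\}$. It shows that
$Y_J$ is within $Mq\Psi(h_a-h_\infty)$, in $L^1$, of the average of
$Y_a\circ T^k$ over $k\in C_J\cap2^a\mathbf Z^\nu$. This average converges
in $L^1$ as $J\to\infty$, by the mean ergodic theorem. Since $a$ is
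arbitrary, $\{Y_J\}$ is a Cauchy sequence. Its limit $Z$ is invariant by
the first inequality of Lemma \ref{lem:4.1}. For $A\in\mathcal I$, the
spectral measure of $1_AX$ is at most $\lambda$, and (\ref{eq:4.2}) for
this measure and the cubes $C_j$ gives (\ref{eq:2.1}).
\end{proof}

\begin{prop}\label{prop:4.4}
Fix $s\ge1$. There are numbers $\eta_a\to0$ with the following property.
For $J\ge a+s$, there are random variables $g(k)\ge0$, $k\in C_J$, such
that $\sum_kE[g(k)]\le\eta_a|C_J|$ and
\begin{equation}
\big|Q_G-Z|G|\big|\le\sum_{k\in C}g(k)
\label{eq:4.4}
\end{equation}
whenever $C\subset C_J$ is a dyadic cube of level $j\ge a+s$ and
$G\subset C$ is a union of dyadic cubes of level $j-s$.
\end{prop}

\begin{proof}
Let $\mathcal D_j$ be the partition of $C_J$ into cubes of level $j$. Given
a nonempty $S\subset C_s$, form $\mathcal S_j$ from $\mathcal D_{j-s}$ as
follows: inside each cube $k+C_j$ of $\mathcal D_j$, merge the cubes
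$k+2^{j-s}i+C_{j-s}$, $i\in S$, into one block. For $a\le b<a+s$, each
partition in the chain
\[
\mathcal D_a,\ \mathcal D_b,\ \mathcal S_{b+s},\ \mathcal D_{b+s},\
\mathcal S_{b+2s},\ \mathcal D_{b+2s},\ \dots,
\]
continued while the level does not exceed $J$, refines the next. The number
of chains is at most $R:=s2^{|C_s|}$. Every nonempty $G$ as in the statement
is a block in one of them.

Apply Proposition \ref{prop:3.2} to each chain and add the resulting
functions. To the value at $k$, add also $\big|Q_D/|D|-Z\big|$, where $D$ is
the cube of level $a$ containing $k$. The sum $g$ satisfies (\ref{eq:4.4}),
and we may take
$\eta_a:=RMq\Psi(h_a-h_\infty)+E|Y_a-Z|$.
\end{proof}

We shall use the dyadic maximal inequality in the following form. If
$g\ge0$ on $C_J$ and $t>0$, then
\begin{equation}
\Big|\bigcup\Big\{C\subset C_J\mbox{ dyadic}:
\sum_{k\in C}g(k)>t|C|\Big\}\Big|\le\frac1t\sum_{k\in C_J}g(k),
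\label{eq:4.5}
\end{equation}
because the maximal cubes in this family are disjoint. We pass from the
lattice to $\Omega$ by Calder\'on's transference argument \cite{Ca}.

\medskip
\noindent{\it Proof of Theorem \ref{thm:2.1}.}\
Let $j(n)$ be the least integer with $2^{j(n)}\ge4\nu r_n$. For large $n$
we have $|F_n|\ge c'|C_{j(n)}|$, where $c':=c(8\nu)^{-\nu}$. Fix
$\delta>0$. By (R), we can choose $s$ so that, for large $n$,
\begin{equation}
|\partial_{2^{j(n)-s}}F_n|\le\delta|F_n| .
\label{eq:4.6}
\end{equation}
Fix $a$, and take $n_0$ such that these two estimates and $j(n)\ge a+s$
hold for $n\ge n_0$. For $n_1>n_0$, let $B$ be the event that
\[
\big|Q_{F_n}-Z|F_n|\big|>\delta(1+Z)|F_n|
\quad\mbox{for some }n\in[n_0,n_1].
\]
On $B$, let $N$ be the least such $n$. Put
$J:=\max\{j(n):n_0\le n\le n_1\}$, and let $g$ be as in
Proposition \ref{prop:4.4}.

Say that $y\in C_J$ {\it fits\/} $n$ if $y+F_n$ lies in the dyadic cube of
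level $j(n)$ containing $y$. The proportion of sites that fit $n$ is at
least $(1-2r_n2^{-j(n)})^\nu\ge1/2$. Given $\omega\in\Omega$, call $y$
{\it marked\/} if $T^y\omega\in B$ and $y$ fits $N(T^y\omega)$. Since $T^y$
preserves $P$, the expected number of marked sites is at least
$|C_J|P(B)/2$.

Let $y$ be marked, put $n:=N(T^y\omega)$, and let $C$ be the cube of level
$j(n)$ containing $y$. Let $G^-$ and $G^+$ be the unions of the cubes of
level $j(n)-s$ which, respectively, lie in and meet $y+F_n$. Then
$G^-\subset y+F_n\subset G^+\subset C$, and
$|G^+\setminus G^-|\le\delta|F_n|$ by (\ref{eq:4.6}). The monotonicity of
$Q$ and (\ref{eq:4.4}) yield
\[
\big|Q_{y+F_n}-Z|F_n|\big|\le\delta Z|F_n|+\sum_{k\in C}g(k).
\]
Since $Z$ is invariant and $T^y\omega\in B$, it follows that
$\sum_{k\in C}g(k)>\delta|F_n|\ge\delta c'|C|$. By (\ref{eq:4.5}), the
expected number of marked sites is at most $\eta_a|C_J|/(\delta c')$.

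Thus $P(B)\le2\eta_a/(\delta c')$. Letting $n_1\to\infty$ and then
$a\to\infty$, we obtain
\[
\limsup_{n\to\infty}\big|Q_{F_n}/|F_n|-Z\big|\le\delta(1+Z)\qquad\mbox{a.s.}
\]
As $\delta$ is arbitrary, this proves almost sure convergence. The variables
are nonnegative and their means tend to $E[Z]$ by (\ref{eq:4.2}), so the
convergence also holds in $L^1$.
\qed

\medskip
\noindent{\it Proof of Corollary \ref{cor:2.2}.}\
On $\mathbf T^\nu\times\mathbf T$ with Haar measure, let
$T^k(z,\zeta):=(z,\zeta z^k)$. For $v\in\mathbf C^q$, the field
$X_k:=\zeta z^kw(z)^{1/2}v$ has spectral measure
$w^{1/2}vv^*w^{1/2}dm\le|v|^2\mu$, and $Q_F=v^*w^{1/2}K_Fw^{1/2}v$.
By Theorem \ref{thm:2.1} and polarization,
$|F_n|^{-1}w^{1/2}K_{F_n}w^{1/2}$ converges a.e. The limit is $I$ by
Lemma \ref{lem:4.2}.
\qed

%%%%%%%%%%%%%%%%%%%%      Section 5.    %%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems \ref{thm:2.3} and \ref{thm:2.4}}\label{sec:5}

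Here $\nu=q=1$ and $\mu$ is the spectral measure of the process. We do not
assume (S). The matrices $\Gamma_F$ are still invertible, because $\mu$ has
infinite support. We keep the notation $h_j$ and $Y_j$, so that
\[
h_j=2^{-j}\sum_{k<2^j}\log\sigma_k^2\ \downarrow\ \log\sigma^2\ge-\infty,
\qquad E[Y_j]=1 .
\]

\begin{prop}\label{prop:5.1}
For $0\le a\le b$ and $t>0$,
\[
P\Big(\max_{a\le j\le b+1}Y_j>t\Big)\le\frac{6+4\Psi(h_a-h_b)}t .
\]
\end{prop}

\begin{proof}
By Markov's inequality, the indices $j=b,b+1$ contribute at most $2/t$. Let
$B$ be the event that $Y_j>t$ for some $j\in[a,b-1]$.

Apply Proposition \ref{prop:3.2} to the dyadic partitions of $C_b$ of levels
$a,\dots,b$. Add $Q_D/|D|$ to $g(k)$, where $D$ is the interval of level $a$
containing $k$. Then $Q_C\le\sum_{k\in C}g(k)$ for all dyadic
$C\subset C_b$ of level at least $a$, and
$\sum_kE[g(k)]\le2^b(1+\Psi(h_a-h_b))$.

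Call $y\in C_b$ marked if $T^y\omega\in B$ and, for the least $j\ge a$ with
$Y_j(T^y\omega)>t$, the set $y+C_j$ lies in the dyadic interval $C$ of level
$j+1$ containing $y$. As in \S\ref{sec:4}, the expected number of marked
sites is at least $2^{b-1}P(B)$. For marked $y$, we have
$\sum_{k\in C}g(k)\ge Q_{y+C_j}>t|C|/2$. Hence
$P(B)\le4(1+\Psi(h_a-h_b))/t$ by (\ref{eq:4.5}).
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:2.3}.}\
We start with (\ref{eq:2.3}). Put
$W_j:=2^{-j}\sum_{2^j\le k<2^{j+1}}e_k^2$. Since $\sigma_k$ is
nonincreasing, $\sigma_k^2\le e^{h_j}$ for $k\ge2^j$. Therefore
$W_j\le2e^{h_j}Y_{j+1}$. For $r=0,1,\dots$, the set
\[
J_r:=\{j\ge0:h_0-r-1<h_j\le h_0-r\}
\]
is an interval of integers, on which $h_j$ varies by at most $1$ and
$e^{h_j}\le\gamma_0e^{-r}$. As $\Psi(1)=4$, Proposition \ref{prop:5.1} gives
\begin{equation}
P\Big(\sup_{j\in J_r}W_j>t\Big)\le44\gamma_0e^{-r}/t .
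\label{eq:5.1}
\end{equation}
We sum over $r$ and use
$n^{-1}\sum_{k<n}e_k^2\le2\max(e_0^2,\sup_jW_j)$. This proves
(\ref{eq:2.3}).

Since $E[(e_k-\epsilon_k)^2]=\sigma_k^2-\sigma^2\to0$, the $L^1$ convergence
in (\ref{eq:2.2}) follows from the ergodic theorem for
$\epsilon_{k+l}\epsilon_k$. It remains to show that the averages converge
almost surely.

Suppose $\sigma=0$. Then each $J_r$ is finite, and (\ref{eq:5.1}) with the
Borel--Cantelli lemma shows that $W_j\to0$ a.s. This settles the case $l=0$,
and the Cauchy--Schwarz inequality settles the others.

Suppose $\sigma>0$, so that (S) holds. The processes
$X_k^\pm:=X_{k+l}\pm X_k$ have spectral measures at most $4\mu$. The
Gram--Schmidt factorization of $\Gamma_n^{-1}$ gives
\[
\tfrac14\big\{Q_{[0,n)}(X^+)-Q_{[0,n)}(X^-)\big\}=\sum_{k<n}s_k,\qquad
s_k:=\frac{(e_k\circ T^l)\,e_k}{\sigma_k^2}.
\]
By Theorem \ref{thm:2.1}, $n^{-1}\sum_{k<n}s_k$ converges a.s. Moreover,
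$\sum_{k<n}|s_k|\le(Q_n\cdot Q_n\circ T^l)^{1/2}=O(n)$ a.s. Since
$\sigma_k\to\sigma$, it follows that $n^{-1}\sum_{k<n}(e_k\circ T^l)e_k$
converges a.s. Finally, $e_k\circ T^l-e_{k+l}$ is a linear combination of
$X_0,\dots,X_{k+l-1}$, and so is orthogonal to $e_{k+l}$. Hence
\[
\sum_{k\ge0}E[(e_k\circ T^l-e_{k+l})^2]
=\sum_{k\ge0}(\sigma_k^2-\sigma_{k+l}^2)\le l\gamma_0 .
\]
By the Cauchy--Schwarz inequality, replacing $e_k\circ T^l$ by $e_{k+l}$
changes the sum by $O(\sqrt n)$ a.s.
\qed

\medskip
\noindent{\it Proof of Theorem \ref{thm:2.4}.}\
We have $Q_n/n\le2\sup_jY_j$, and the series in (\ref{eq:2.4}) equals
$h_0-\log\sigma^2$. So (\ref{eq:2.4}) follows from
Proposition \ref{prop:5.1} with $a=0$ and $b\to\infty$. The implication
(1)$\Rightarrow$(2) is contained in Theorem \ref{thm:2.1}, and
(2)$\Rightarrow$(3) is trivial.

Assume that $\int\log w\,dm=-\infty$. We construct a process that violates
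(3). For $j\ge1$, put
\[
\tau_j:=\int\frac{2^{-j}}{w+2^{1-j}}\,dm,\qquad
\rho_j:=\frac{\tau_j}{1+\tau_1+\dots+\tau_j}.
\]
Since $\tau_j\ge m(w\le2^{-j})/3$, we have $\sum\tau_j=\infty$. Hence
$\tau_j/\rho_j\to\infty$ and, by the Abel--Dini theorem,
$\sum\rho_j=\infty$.

Let $n_1<n_2<\cdots$ be integers, to be chosen below. The following
processes are taken to be independent.
\begin{itemize}
\item $G^{(0)}$ is centered Gaussian with spectral measure $w\,dm$.
\item For $j\ge1$, $G^{(j)}$ is obtained by interlacing $n_j$ independent
copies of a fixed centered Gaussian process with unit variance and
continuous singular spectral measure. Its spectral measure is again
continuous and singular, and any $n_j$ consecutive values are independent.
\item For $j\ge1$, $\eta^{(j)}$ is periodic with prime period $p_j$ and
uniformly random phase. It equals $(p_j/L_j)^{1/2}$ at
$L_j:=\lfloor\rho_jp_j\rfloor$ consecutive sites of each period, and $0$
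elsewhere. We take $p_j>p_{j-1}$ so large that $L_j-n_j\ge\rho_jp_j/2$.
\end{itemize}
Define
\[
X^{(j)}_k:=2^{-j/2}\eta^{(j)}_kG^{(j)}_k,\qquad
X:=G^{(0)}+\sum_{j\ge1}X^{(j)} .
\]
Gaussian processes with continuous spectral measure are weakly mixing
\cite[Chapter 14]{CFS}, and a product of cyclic rotations of distinct prime
orders is ergodic. Hence $X$ is ergodic. The spectral measure $\mu_j$ of
$X^{(j)}$ has mass $2^{-j}$ and no atoms, and its Fourier coefficients of
orders $0<|k|<n_j$ vanish. It is singular, being the convolution of a
singular measure with a finitely supported one. Thus the spectral measure
$\mu$ of $X$ has absolutely continuous part $w\,dm$, and
\[
\Gamma_{n_j}=\Gamma_{[0,n_j)}\Big((w+2^{1-j})\,dm+\sum_{i<j}\mu_i\Big).
\]
The measure on the right satisfies (S) and involves only earlier choices.
By (\ref{eq:4.2}) with $\lambda=2^{-j}m$, we can therefore choose the $n_j$
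successively so that
\[
2^{-j}\tr\Gamma_{n_j}^{-1}\ge n_j\tau_j/2 .
\]

With probability at least $\rho_j/2$, the process $\eta^{(j)}$ is a constant
of size at least $\rho_j^{-1/2}$ on $[0,n_j)$. Given this event,
$Q_{[0,n_j)}(X^{(j)})$ is a nonnegative Gaussian quadratic form with mean at
least $n_j\tau_j/(2\rho_j)$. Its second moment is at most three times the
square of its mean. The Paley--Zygmund inequality gives
\[
P\big(Q_{[0,n_j)}(X^{(j)})\ge n_j\tau_j/(4\rho_j)\big)\ge\rho_j/24 .
\]
Put $\|x\|:=\sup_n(Q_{[0,n)}(x)/n)^{1/2}$. By the second Borel--Cantelli
lemma, $\sup_j\|X^{(j)}\|=\infty$ a.s. The summands of $X$ are independent
and symmetric, so L\'evy's inequality \cite[Proposition 2.3]{LT} yields
\[
P\big(\sup\nolimits_j\|X^{(j)}\|>t\big)\le2P(\|X\|>t)\qquad(t>0).
\]
(Apply it to finitely many summands and the remainder, with the supremum
over finitely many $n$, and pass to the limit.) Thus
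$P(\|X\|=\infty)\ge1/2$, and (3) fails. In fact this probability is $1$, by
ergodicity and the inequality $Q_n\circ T\le Q_{n+1}$.
\qed

%%%%%%%%%%%%%%%%%%%%      Section 6.    %%%%%%%%%%%%%%%%%%
\section{Gaussian estimation}\label{sec:6}

In this section we apply Theorem \ref{thm:2.1} to parameter estimation for
real scalar fields. Let $\Theta$ be a compact metric space, and let
$w_\vartheta$, $\vartheta\in\Theta$, be even spectral densities on
$\mathbf T^\nu$. We assume:

\medskip
\noindent(W1)\quad The map $(\vartheta,z)\mapsto w_\vartheta(z)\in[0,\infty]$
is upper semicontinuous, and $\sup_\vartheta\int w_\vartheta\,dm<\infty$.

\medskip
\noindent(W2)\quad The map $\vartheta\mapsto\int\log w_\vartheta\,dm$ is
finite and continuous.

\medskip
The semicontinuity holds if $w_\vartheta(z)$ is jointly continuous outside a
closed set whose $\vartheta$-sections are null; we then put $w=\infty$ on
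that set. Thus poles and zeros are allowed, and their positions may depend
on $\vartheta$. Let $Q_F^\vartheta$ be the form associated with
$w_\vartheta\,dm$. For $\{F_n\}$ satisfying (R), the Gaussian estimator
minimizes
\[
L_n(\vartheta):=|F_n|^{-1}
\big\{\log\det\Gamma_{F_n}(w_\vartheta\,dm)+Q^\vartheta_{F_n}\big\}.
\]
Its consistency was proved by Hannan \cite{H} for regular time series
models. For Gaussian data with long memory or antipersistence, see Dahlhaus
\cite{Da} and Lieberman et al.\ \cite{LRR}. The next theorem needs no
smoothness of the model, and nothing of the data beyond ergodicity and a
correctly specified spectrum.

\begin{thm}\label{thm:6.1}
Assume {\rm(R)}, {\rm(W1)} and {\rm(W2)}. Let $X$ be a real ergodic
stationary field with spectral measure $w_{\vartheta_0}\,dm$, and suppose
that $w_\vartheta=w_{\vartheta_0}$ a.e.\ only for $\vartheta=\vartheta_0$.
Then, almost surely, every sequence $\hat\vartheta_n$ with
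$L_n(\hat\vartheta_n)\le L_n(\vartheta_0)+o(1)$ converges to $\vartheta_0$.
\end{thm}

\begin{proof}
Write $w:=w_{\vartheta_0}$ and $\ell:=1+\int\log w\,dm$. Let $p>0$ be a
trigonometric polynomial. For positive definite matrices $\Gamma$ and $A$ of
order $N$, we have $\log\det\Gamma\le\tr\Gamma A-N-\log\det A$. Taking
$A=\Gamma_{F_n}(p\,dm)$ and using Lemma \ref{lem:4.1}, we get
\[
\limsup_{n\to\infty}|F_n|^{-1}\log\det\Gamma_{F_n}(w\,dm)
\le\int(wp-1-\log p)\,dm .
\]
Let $p$ run through the Fej\'er means of $1/w$ truncated above and below.
The infimum of the right side is then $\int\log w\,dm$. By
Theorem \ref{thm:2.1}, therefore, $\limsup L_n(\vartheta_0)\le\ell$ a.s.

The rest follows the classical pattern (cf.\ \cite{H}). By compactness, it
suffices to find, for each $\vartheta_1\ne\vartheta_0$, a neighbourhood $U$
of $\vartheta_1$ such that
\begin{equation}
\liminf_{n\to\infty}\inf_{\vartheta\in U}L_n(\vartheta)>\ell\qquad\mbox{a.s.}
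\label{eq:6.1}
\end{equation}
We have $\int(\log w_{\vartheta_1}+w/w_{\vartheta_1})\,dm>\ell$. The lower
semicontinuous function $1/w_{\vartheta_1}$ is an increasing limit of
nonnegative continuous functions. Lowering one of them slightly and
smoothing it, we find $g\in C^\infty(\mathbf T^\nu)$, $g\ge0$, such that
$g<1/w_{\vartheta_1}$ on the support of $g$ and
$\int(\log w_{\vartheta_1}+gw)\,dm>\ell$. By (W1) and (W2), there is a
neighbourhood $U$ with
\begin{equation}
gw_\vartheta\le1\quad(\vartheta\in U),\qquad
\inf_{\vartheta\in U}\int(\log w_\vartheta+gw)\,dm>\ell .
\label{eq:6.2}
\end{equation}

Let $g_n$ be the part of the Fourier series of $g$ with frequencies in
$[-\sqrt{r_n},\sqrt{r_n}]^\nu$. Let $x$ be the restriction of $X$ to
$F_n\setminus\partial_{\sqrt{r_n}}F_n$, and define $u$ by
$\hat u=g_n\hat x$. Then $u$ is supported in $F_n$.

The pointwise ergodic theorem holds along $F_n$, and along subsets of $F_n$
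of relative size tending to $1$. Indeed, by (R), the maximal function is
dominated by Wiener's maximal function over cubes, and the averages of
bounded coboundaries tend to $0$ (see \cite[Chapter 6]{Kr}). We apply this to
the products $X_lX_{l-k}$ and sum against the absolutely summable Fourier
coefficients of $g$. All the averages involved are bounded by
$|F_n|^{-1}\sum_{l\in F_n}X_l^2$, so that, almost surely,
\[
\frac{u^*X_{F_n}}{|F_n|}\to\int gw\,dm,\qquad
\frac1{|F_n|}\int g|\hat x|^2dm\to\int gw\,dm .
\]
Also $\|\hat x\|_\infty=O(r_n^\nu)$ a.s., while $\|g-g_n\|_\infty$ decays
faster than any power of $r_n$. By (\ref{eq:6.2}) and (W1), uniformly in
$\vartheta\in U$,
\[
\Big(\int|\hat u|^2w_\vartheta\,dm\Big)^{1/2}
\le\Big(\int g|\hat x|^2dm\Big)^{1/2}+o(1).
\]
Now (\ref{eq:4.1}) gives
$\liminf_n\inf_UQ^\vartheta_{F_n}/|F_n|\ge\int gw\,dm$ a.s. Together with
the determinant bound of Lemma \ref{lem:4.1} and (\ref{eq:6.2}), this proves
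(\ref{eq:6.1}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%      Section 7.    %%%%%%%%%%%%%%%%%%
\section{Finite and infinite predictors can stay apart}\label{sec:7}

By Theorem \ref{thm:2.3}, the sequences $e_k$ and $\epsilon_k$ have the same
empirical covariances. We now show that they need not be close. For a
probability measure $\mu$ satisfying (S), let $D$ be the outer function with
$|D|^2=w$ and $D(0)>0$, and let $\varphi_k^*$ be the reversed orthonormal
polynomials.

Bessonov and Nicolau \cite{BN} proved that the Ces\`aro means of
$\big||\varphi_k^*D|^2-1\big|$ tend to $0$ a.e. They conjectured, on the
basis of Denisov's example \cite{De}, that this fails when
$|\varphi_k^*D|^2$ is replaced by $(\varphi_k^*D)^2$. The construction below
is Denisov's, arranged with real coefficients and with long gaps between the
blocks.

\begin{thm}\label{thm:7.1}
There is an even probability measure $\mu$ with positive continuous density
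such that
\begin{equation}
\limsup_{n\to\infty}\frac1n\sum_{k<n}|(\varphi_k^*(z)D(z))^2-1|>0
\qquad(z\in\mathbf T\setminus\{\pm1\}).
\label{eq:7.1}
\end{equation}
There is a bounded (non-ergodic) stationary process with spectral measure
$\mu$ for which $\limsup n^{-1}\sum_{k<n}(e_k-\epsilon_k)^2>0$ a.s.
\end{thm}

\begin{proof}
Call a real polynomial $p$ admissible if it has no zeros in the closed unit
disk, $p(0)>0$, and $dm/|p|^2$ is a probability measure. For this measure,
$\varphi_k^*=p$ for all $k\ge\deg p$ (see \cite[\S1.7]{Si}).

Let $p$ be admissible, let $n\ge\deg p$, and let $A$ be a real polynomial.
Let $B$ be the real polynomial without zeros in the closed disk such that
$B(0)>0$ and $|B|^2=1+|A|^2$ on $\mathbf T$. With $b(z):=z^np(1/z)/p(z)$ and
$f:=A/B$, define the polynomial
\begin{equation}
p':=pB(1-zbf).
\label{eq:7.2}
\end{equation}
On $\mathbf T$ we have $|b|=1$, $|f|<1$ and
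\[
\frac1{|p'|^2}-\frac1{|p|^2}=2\re\frac{z^{n+1}f}{p^2(1-zbf)} .
\]
Hence $p'$ is admissible, and the two measures have the same moments up to
order $n$. We iterate this step, starting from $p=1$. Each time we take $n$
larger than before and at least $2\deg p$. Then $\varphi_k^*=p$ for
$n/2\le k\le n$ for all the later measures, and also for their limit.

The steps are grouped into stages $r=1,2,\dots$. In stage $r$, put
$\delta:=2^{-r-2}$ and $N:=\lceil\exp(\pi/\delta^2)\rceil$. Choose smooth
even functions $\chi_0,\dots,\chi_N\ge0$ of $\theta=\arg z$ with
$\sum\chi_j^2=1$, where $\chi_j$ vanishes unless
$\big||\theta|-j\pi/N\big|<\pi/N$. The function
$(\exp(2\delta^2\chi_j^2)-1)^{1/2}$ is smooth, even and at most
$2\delta\chi_j$. Approximate it in $C^1$ by a cosine polynomial, and multiply
by a power of $z$. This gives a real polynomial $A_j$ such that, on
$\mathbf T$,
\[
|A_j|\le2\delta\chi_j+\delta/N,\qquad
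\big|\log B_j-\delta^2(\chi_j^2+i\widetilde{\chi_j^2})\big|\le\delta/N,
\]
where the tilde denotes the conjugate function. Stage $r$ applies
(\ref{eq:7.2}) with $A_0,\dots,A_N$ in turn.

Let $p^{(r-1)}$ be the polynomial at the start of the stage, and $p_J$ the
one obtained after using $A_J$. At each point at most two of the $\chi_j$ are
nonzero, and $|\log(1-zbf)|\le2|A_j|$ in the step that uses $A_j$. Therefore,
uniformly on $\mathbf T$,
\begin{equation}
\log(p_J/p^{(r-1)})=i\delta^2\widetilde S_J+O(\delta),\qquad
S_J:=\chi_0^2+\dots+\chi_J^2 .
\label{eq:7.3}
\end{equation}
Since $\widetilde S_N=0$, the functions $\log p^{(r)}$ converge uniformly on
the closed disk. We write the limit of $p^{(r)}$ as $1/D$, and put
$\mu:=|D|^2m$.

Fix $\theta\in(0,\pi)$; negative $\theta$ follow by conjugation. For large
$r$, choose $J$ with $(J+2)\pi/N\le\theta<(J+3)\pi/N$, and put
$\beta:=J\pi/N$. The function $S_J$ takes values in $[0,1]$, equals $1$ on
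$[-\beta,\beta]$, and vanishes for $|t|\ge\beta+\pi/N$. Hence, as
$r\to\infty$,
\[
\widetilde S_J(\theta)
=\frac1{2\pi}\int_{-\beta}^{\beta}\cot\frac{\theta-t}2\,dt+O(1)
=\frac1\pi\log N+O(1)=\delta^{-2}+O(1).
\]
By (\ref{eq:7.3}), there are $n_r\to\infty$ such that, at $z=e^{i\theta}$,
\begin{equation}
\varphi_k^*(z)D(z)=e^{i}+o(1)\qquad\mbox{uniformly for }n_r/2\le k\le n_r .
\label{eq:7.4}
\end{equation}
This proves (\ref{eq:7.1}).

Finally, let $X_k:=\sqrt2\re(\zeta z^k)$, where $(z,\zeta)$ has law
$\mu\times m$. This stationary process has spectral measure $\mu$. Since the
polynomials $\varphi_k$ are real,
\[
e_k=\sqrt2\,\sigma_k\re\big(\zeta z^k\overline{\varphi_k^*(z)}\big),\qquad
\epsilon_k=\sqrt2\,\sigma\re\big(\zeta z^k/\overline{D(z)}\big).
\]
For $z^2\ne1$, it follows from (\ref{eq:7.4}) that the mean of
$(e_k-\epsilon_k)^2$ over $n_r/2\le k\le n_r$ tends to
$\sigma^2|e^i-1|^2/w(z)>0$.
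\end{proof}

%%%%%%%%%%%%%%%%%        References       %%%%%%%%%%%%%%%%%%%%
\end{document}
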